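\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theoremintro}{Theorem}
\renewcommand\thetheoremintro{\Roman{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Err}{\mathcal E_{\mathbf x,\omega}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Optimal numerical integration and designs on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quadrature rules with prescribed weights in potential spaces on metric measure spaces. Independent stratified sampling gives the optimal worst case error $N^{-\alpha/d}$ only for smoothness $\alpha<d/2+1$. We show that dependent points, still one in each cell, pass this threshold for kernels with good local approximation, and that the resulting estimate is sharp among all nodes and weights. For Bessel potentials of a Markov semigroup with an upper heat kernel bound, we obtain the order $N^{-\alpha/d}$ with equal weights for all $d/p<\alpha<d$, and for all $\alpha>d/p$ under a connectivity condition. Under the same condition we determine the order of the least size of a design on a doubling space. The tools are martingale rounding and Kakutani's fixed point theorem.
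\end{abstract}

\maketitle

\section{Introduction}

A short computation on the unit cube shows what has to be overcome. Cut $[0,1]^d$ into $N$ equal cubes, choose independently one random point in each, and use these points to integrate $x\mapsto|x-y|^{\alpha-d}$, where $0<\alpha<d$. The error made on one cube does not change when a constant is subtracted from the integrand, so a cube at distance $\rho$ from $y$ contributes $O(N^{-1-1/d}\rho^{\alpha-d-1})$. The squares of the contributions of the cubes away from $y$ add up to about
\[
N^{-1-2/d}\int_{N^{-1/d}}^1\rho^{2\alpha-d-3}\,d\rho ,
\]
and this is $O(N^{-2\alpha/d})$ only when $\alpha<d/2+1$. To go further, more terms of the Taylor expansion must cancel. One point cannot achieve this, but a block of points can. Two things are then required:
\begin{enumerate}
\item a joint choice of the points that cancels finitely many moments on each block, at every scale, except for a bounded number of points;
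\item a way to remove the error $1/N$ caused by these last points, which matters when $\alpha\geqslant d$.
\end{enumerate}
The first is a matter of linear algebra and the second of topology. Neither needs a differentiable structure.

Let $\M$ be a compact metric space of diameter one, with distance $|x-y|$, open balls $B(x,r)$, and a Borel probability measure $\mu$. We write $|E|=\mu(E)$ and $dx=d\mu(x)$. We always assume the doubling condition
\begin{equation}\label{doubling}
|B(x,R)|\leqslant C(R/r)^d\,|B(x,r)|,\qquad 0<r\leqslant R .
\end{equation}
The space is \emph{Ahlfors regular} if $|B(x,r)|\approx r^d$ for $0<r\leqslant1$. Given a real kernel $\Phi$, the potential space $\mathbb H^\Phi_p(\M)$ consists of the functions $f(x)=\int\Phi(x,y)g(y)\,dy$ with $g\in L^p$, normed by $\inf\|g\|_p$. The worst case error of the rule with nodes $x_j$ and weights $\omega_j$ is
\[
\|\Err\|_{\Phi,p}=\sup_{\|f\|_{\mathbb H^\Phi_p}\leqslant1}\Big|\sum_{j=1}^N\omega_jf(x_j)-\int_\M f(x)\,dx\Big| .
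\]
Throughout, $1/p+1/q=1$. Constants may depend on $p$, $\alpha$ and the constants in the hypotheses, but not on $N$, on the rule, or on the scale considered.

Brandolini, Chen, Colzani, Gigante and Travaglini \cite{BCCGT} considered kernels with $d/p<\alpha<d$ and
\begin{align}
|\Phi(x,y)|&\leqslant C|x-y|^{\alpha-d},\label{size}\\
|\Phi(x,y)-\Phi(z,y)|&\leqslant C|x-z|^\varepsilon|x-y|^{\alpha-d-\varepsilon}\quad\text{if }|x-y|\geqslant2|x-z|.\label{holder}
\end{align}
Their Theorem I (for $\varepsilon=1$) and Corollary 6.3 state that independent random points, one in each cell of a partition into $N$ sets of measure $\approx N^{-1}$ and diameter $\approx N^{-1/d}$, have a worst case error whose $q$-th mean is at most a constant times
\[
\tau_N=\begin{cases}N^{-\alpha/d}&\text{if }\alpha<d/2+\varepsilon,\\ N^{-1/2-\varepsilon/d}(\log N)^{1/2}&\text{if }\alpha=d/2+\varepsilon,\\ N^{-1/2-\varepsilon/d}&\text{if }\alpha>d/2+\varepsilon.\end{cases}
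\]
On a manifold, \eqref{holder} is useless for $\varepsilon>1$, and their Theorem II shows that independent points do fail beyond $d/2+1$. We replace \eqref{holder} with a condition that is meaningful for every $\varepsilon>0$.

We say that $\Phi$ has \emph{order $(\alpha,\varepsilon)$} if it satisfies \eqref{size} and there is an integer $D$ with the following property. Every ball $B(z,r)$ carries a vector space $\mathcal P(z,r)$ of bounded Borel functions, of dimension at most $D$, such that
\begin{equation}\label{rank}
\inf_{P\in\mathcal P(z,r)}\ \sup_{x\in B(z,r)}|\Phi(x,y)-P(x)|\leqslant Cr^\varepsilon|z-y|^{\alpha-d-\varepsilon}\quad\text{if }|z-y|\geqslant2r .
\end{equation}
Condition \eqref{holder} implies \eqref{rank}, with the constants as $\mathcal P(z,r)$.

\begin{theoremintro}\label{I}
Let $\M$ be Ahlfors regular and let $\M=\X_1\cup\dots\cup\X_N$, $N\geqslant2$, be a Borel partition with $0<\omega_j=|\X_j|\leqslant CN^{-1}$ and $\diam\X_j\leqslant CN^{-1/d}$. Let $\Phi$ have order $(\alpha,\varepsilon)$, with $1<p\leqslant+\infty$ and $d/p<\alpha<d$. Then there are random points $x_j$, each uniformly distributed in $\X_j$, such that
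\[
\big\{\mathbb E\,\|\Err\|_{\Phi,p}^q\big\}^{1/q}\leqslant C\tau_N .
\]
In particular, if $\varepsilon\geqslant d/2$ the bound is $CN^{-\alpha/d}$ in the whole range $d/p<\alpha<d$.
\end{theoremintro}

Ahlfors regularity follows from the hypotheses of \cite{BCCGT} when their partitions exist for all $N$, and compactness is not used in this theorem. Bessel kernels on manifolds, and Riesz kernels on Ahlfors regular subsets of Euclidean space, have order $(\alpha,\varepsilon)$ for every $\varepsilon$. For these kernels the threshold disappears, with no change in the cells, the weights, or the law of each point.

One would like to reach $N^{-\alpha/d}$ under \eqref{size} and \eqref{holder} alone, by some better choice of nodes. This is impossible.

\begin{theoremintro}\label{II}
Let $\M$ be Ahlfors regular, $\varepsilon>0$ and $d/p<\alpha<d$. For every $N\geqslant2$ there is a kernel of order $(\alpha,\varepsilon)$, with constants independent of $N$, such that every rule with $N$ nodes and arbitrary real weights satisfies
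\[
\|\Err\|_{\Phi,p}\geqslant c\,\tau_N .
\]
If $\varepsilon\leqslant1$, the kernel also satisfies \eqref{holder}. A single kernel satisfying \eqref{size} and \eqref{holder} serves for all $N$ if $\varepsilon<1$, and also if $\varepsilon=1$ provided that $\tau_N$ is divided by $(\log N)^2$.
\end{theoremintro}

Some further structure is therefore necessary. For the kernels that define Sobolev spaces it comes from a semigroup, and then no modulus of continuity has to be assumed. Let $L\geqslant0$ be self-adjoint on $L^2(\M)$. Assume that $P_t=e^{-tL}$ has a continuous kernel $p_t(x,y)\geqslant0$ with $\int p_t(x,y)\,dy=1$, and that for some $\beta,\eta>0$ and all $0<h\leqslant1$,
\begin{equation}\label{H}\tag{H}
p_{h^\beta}(x,y)\leqslant C\rho_h(x,y),\qquad
\rho_h(x,y)=\frac{(1+|x-y|/h)^{-\eta}}{|B(x,h+|x-y|)|}.
\end{equation}
The Bessel kernel $\Phi_\alpha$ is the kernel of $(I+L)^{-\alpha/\beta}$,
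\[
\Phi_\alpha(x,y)=\frac1{\Gamma(\alpha/\beta)}\int_0^{+\infty}s^{\alpha/\beta-1}e^{-s}p_s(x,y)\,ds .
\]
We shall also use a connectivity condition.
\begin{enumerate}
\item[(C)] $\M$ is path connected, and for all $x$ and $0<r\leqslant1$ there is a path connected set $U$, with $x\in U\subset B(x,r)$, that contains a Borel set of measure at least $c|B(x,r)|$.
\end{enumerate}
It holds whenever any two points $x,y$ lie on a path of diameter at most $C|x-y|$, and in particular in geodesic spaces. If $P_t$ is a diffusion, (C) is equivalent to the connectedness of $\M$ (Proposition \ref{diffusion}).

\begin{theoremintro}\label{III}
Assume \eqref{H}, and let $1\leqslant p\leqslant+\infty$ and $\alpha>d/p$. For every $N$ there are nodes $x_1,\dots,x_N$ such that
\[
\|\Err\|_{\Phi_\alpha,p}\leqslant CN^{-\alpha/d}
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha<d$ and $\omega_j=1/N$;
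\item[(ii)] {\rm(C)} holds, and the $\omega_j$ are any given weights with sum one and $0<\omega_j\leqslant C/N$.
\end{enumerate}
In each case the nodes do not depend on $p$ or $\alpha$. If $\M$ is Ahlfors regular, every rule with $N$ nodes and non-negative weights has $\|\Err\|_{\Phi_\alpha,p}\geqslant cN^{-\alpha/d}$.
\end{theoremintro}

In the terminology of \cite{BSSW}, these are Quasi Monte Carlo designs. Part (ii) comes from rules that are exact on the space $\Pi_\lambda$ spanned by the eigenfunctions of $L$ with eigenvalue at most $\lambda^\beta$. Such a rule is called a \emph{design} when its weights are equal.

\begin{theoremintro}\label{IV}
Assume \eqref{H} and {\rm(C)}. For $\lambda\geqslant1$ put $m(\lambda)=\inf_x|B(x,1/\lambda)|$.
\begin{enumerate}
\item[(i)] Any positive weights with sum one and $\max\omega_j\leqslant c\,m(\lambda)$ admit nodes for which the rule is exact on $\Pi_\lambda$.
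\item[(ii)] Any rule with positive weights that is exact on $\Pi_\lambda$ has $\min\omega_j\leqslant C\,m(\lambda)$.
\end{enumerate}
In particular, the least size of a design for $\Pi_\lambda$ is comparable to $1/m(\lambda)$.
\end{theoremintro}

Designs of optimal size were obtained on spheres by Bondarenko, Radchenko and Viazovska \cite{BRV}, on compact manifolds by Gariboldi and Gigante \cite{GG}, and with prescribed weights in \cite{EEGGP}. Dai and Feng \cite{DF} found the order $1/m(\lambda)$ for polynomials and doubling weights on spheres, balls and simplexes. These proofs move the nodes along gradient flows. On manifolds, exact rules give the error $N^{-\alpha/d}$ by \cite{BCCGST}. In more general spaces, exact or optimal rules were known when the weights are left free: see \cite{FM,CKP} and, for reproducing kernel Hilbert spaces, the recent paper \cite{NSU}. For prescribed weights on metric measure spaces we know of no earlier improvement on \cite{BCCGT}.

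Our proof of Theorem \ref{IV} builds on an idea of Kane \cite{Kane}, who placed the nodes along a curve and bounded their number by the variation of the functions along it, losing a power of a logarithm on the sphere. We use the tour of a spanning tree as the curve, and we correct the weights by the duality argument of Mhaskar, Narcowich and Ward \cite{MNW}.

Two limitations should be stated. The nodes in Theorems \ref{III} and \ref{IV} may repeat, so we do not obtain the distinct nodes of \cite{DF}. Also, for semigroups that are not diffusions, we do not know whether (C) can be weakened to connectedness.

The paper is organized as follows. In \S\ref{s2} we collect some preliminaries, and in \S\ref{s3} we prove Theorems \ref{I} and \ref{II}. In \S\ref{s4} we construct exact rules for an abstract space of functions, and in \S\ref{s5} we show that the construction applies to $\Pi_\lambda$. Theorems \ref{III} and \ref{IV} are proved in \S\ref{s6}, which ends with examples.

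\section{Potentials and partitions on metric measure spaces}\label{s2}

For a finite signed measure $\sigma$ put $\Phi^*\sigma(y)=\int\Phi(x,y)\,d\sigma(x)$. We identify a rule with the measure $\nu=\sum\omega_j\delta_{x_j}$. If $\sup_x\|\Phi(x,\cdot)\|_q<+\infty$, then Fubini's theorem and the duality of $L^p$ and $L^q$ give, as in \cite[Lemma 6.1]{BCCGT},
\begin{equation}\label{dual}
\|\Err\|_{\Phi,p}=\|\Phi^*(\nu-\mu)\|_q .
\end{equation}

A \emph{partition at scale $h$} is a Borel partition $\{Q\}$ of $\M$ with $B(c_Q,h/2)\subset Q\subset B(c_Q,h)$. One is obtained from a maximal $h$-separated set $\{c_Q\}$ by assigning each point to a nearest centre. By \eqref{doubling}, a ball of radius $Rh$, $R\geqslant1$, meets at most $CR^d$ of these sets.

Again by \eqref{doubling}, $\rho_h(x,y)\approx\rho_h(y,x)$, and $\rho_h(x,y)\approx\rho_h(x',y')$ whenever $|x-x'|+|y-y'|$ is at most a fixed multiple of $h+\min\{|x-y|,|x'-y'|\}$. Summation over dyadic annuli gives, for $h>0$ and $R\geqslant0$,
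\begin{equation}\label{tail}
\int_{\{|x-y|\geqslant Rh\}}\rho_h(x,y)\,dx\leqslant C(1+R)^{-\eta}.
\end{equation}
Comparing each term below with an integral over $Q$, we deduce that for every partition at scale $h$ and every $\kappa\geqslant1$,
\begin{equation}\label{sumtail}
\sum_Q|Q|\sup\big\{\rho_h(x,y):x\in B(c_Q,\kappa h),\ |x-y|\geqslant Rh\big\}\leqslant C_\kappa(1+R)^{-\eta}.
\end{equation}

\section{Numerical integration in potential spaces}\label{s3}

In this section $\M$ is Ahlfors regular. For $0<r\leqslant1$ put
\[
J(r)=\int_r^2\rho^{2\alpha-d-2\varepsilon-1}\,d\rho .
\]
Then $h^{d/2+\varepsilon}J(h)^{1/2}\approx\tau_N$ when $h\approx N^{-1/d}$. Integration of the distribution function gives the first of the estimates
\begin{equation}\label{J}
\int_\M(r+|z-y|)^{2(\alpha-d-\varepsilon)}dy\approx J(r),\qquad
\sum_{z\in Z}(r+|z-y|)^{2(\alpha-d-\varepsilon)}\leqslant Cr^{-d}J(r),
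\end{equation}
and the second follows from it for every $r$-separated set $Z$.

A \emph{state} is a finitely supported non-negative measure $\pi$ with $\pi(\X_j)=\omega_j$ for all $j$. A cell is \emph{undecided} if it contains more than one atom of $\pi$. The next lemma is the rounding step of Beck and Fiala \cite{BF}, in the martingale form of Deville and Till\'e \cite{DT}. The idea of pooling the undecided units of several strata is used in survey sampling \cite{Cha}; we apply it at every scale.

\begin{lemma}\label{round}
Let $\pi$ be a state, $Q$ a union of cells, and $\mathcal P$ a space of functions on $Q$ of dimension at most $D$. There is a random state $\pi'$ with mean $\pi$ and at most $D$ undecided cells in $Q$, such that $\pi'-\pi$ annihilates $\mathcal P$ and is carried by the cells of $Q$ that are undecided for $\pi$.
\end{lemma}

\begin{proof}
If $Q$ contains $D+1$ undecided cells, take two atoms $u_i,u_i'$ in each of them. Some non-trivial combination $\xi$ of the measures $\delta_{u_i}-\delta_{u_i'}$ annihilates $\mathcal P$. Let $s_\pm>0$ be the largest numbers with $\pi\pm s_\pm\xi\geqslant0$, and pass to $\pi\pm s_\pm\xi$ with probability $s_\mp/(s_++s_-)$. The mean is preserved and an atom disappears. Repeat as long as possible. All choices can be made by fixed Borel rules.
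\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
Take $h\approx N^{-1/d}$ larger than all the diameters of the cells, and put $r_k=2^kh$. Let $Z_{-1}$ consist of one point from each cell. For $k\geqslant0$ let $Z_k$ be a maximal $r_k$-separated subset of $Z_{k-1}$, and attach each point of $Z_{k-1}$ to a point of $Z_k$ at distance less than $r_k$. The cells that descend from a point $z_Q\in Z_k$ form a \emph{block} $Q$ of level $k$. It lies in $B(z_Q,2r_k)$, and for $k\geqslant1$ it is the union of boundedly many blocks of level $k-1$. We stop at the first level with $r_k>1$, where there is only one block.

The initial state $\pi$ has $n$ independent uniform points in each $\X_j$, each of mass $\omega_j/n$. By \eqref{size} and $\alpha>d/p$,
\begin{equation}\label{local}
\|\Phi(x,\cdot)\|_{L^q(B(x,r))}\leqslant Cr^{\alpha-d/p}.
\end{equation}
Hence, by the law of large numbers in $L^q$, we may fix $n$ so that $\mathbb E\|\Phi^*(\pi-\mu)\|_q^q\leqslant N^{-q}$. For $k=0,1,\dots$, apply Lemma \ref{round} independently in each block $Q$ of level $k$, with $\mathcal P=\mathcal P(z_Q,2r_k)$, and call $\sigma_Q$ the increment. At the end at most $D$ cells are undecided. In each of them choose one atom with probability proportional to its mass, and give it the mass $\omega_j$. This last step changes $\Phi^*\pi$ by at most $C/N$ in $L^q$. Every step preserves the mean, so each $x_j$ is uniformly distributed in $\X_j$.

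The total variation of every $\sigma_Q$ is at most $Ch^d$. At level $0$ this holds because $|Q|\leqslant Ch^d$. At higher levels it holds because $Q$ contains boundedly many undecided cells.

Fix a level and write $r=r_k$. Split $\Phi^*\sigma_Q=F_Q+G_Q$, where $F_Q$ is the restriction to $B(z_Q,4r)$. There are at most $Cr^{-d}$ such balls, with bounded overlap. By Minkowski's inequality and \eqref{local},
\[
\Big\|\sum_QF_Q\Big\|_q\leqslant Cr^{-d/q}h^dr^{\alpha-d/p}=Ch^dr^{\alpha-d}.
\]
The functions $G_Q$ vanish unless $r\leqslant1/4$. Since $\sigma_Q$ annihilates $\mathcal P(z_Q,2r)$, condition \eqref{rank} gives
\[
|G_Q(y)|\leqslant Ch^dr^\varepsilon(r+|z_Q-y|)^{\alpha-d-\varepsilon}.
\]
Conditionally on the previous levels, the variables $G_Q(y)$ are independent and have mean zero. The Marcinkiewicz--Zygmund inequality states that such variables satisfy $\mathbb E|\sum G_Q|^q\leqslant C\,\mathbb E(\sum G_Q^2)^{q/2}$; see \cite[\S4]{BCCGT}. Together with \eqref{J}, it gives
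\[
\Big\{\mathbb E\Big\|\sum_QG_Q\Big\|_q^q\Big\}^{1/q}\leqslant Ch^dr^{\varepsilon-d/2}J(r)^{1/2}.
\]
In each of the three cases in the definition of $\tau_N$, both bounds are at most $C2^{-k(d-\alpha)}\tau_N$. In the third case we use $d/2-\varepsilon>d-\alpha$. Sum over $k$ and apply \eqref{dual}, noting that $N^{-1}\leqslant C\tau_N$.
\end{proof}

\begin{example}
Let $\M\subset\mathbb R^n$ be Ahlfors regular, not necessarily connected, and let $\Phi(x,y)=|x-y|^{\alpha-d}$. Taylor's formula gives \eqref{rank} for every integer $\varepsilon\geqslant1$, with the polynomials of degree less than $\varepsilon$. The same argument, in normal coordinates, applies to the Bessel kernel of a compact Riemannian manifold, whose derivatives of order $k$ are $O(|x-y|^{\alpha-d-k})$. In both cases Theorem \ref{I} gives $N^{-\alpha/d}$ for all $d/p<\alpha<d$.
\end{example}

We turn to sharpness. The proof combines the classical method of bump functions with random signs.

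\begin{proof}[Proof of Theorem \ref{II}]
For $k\geqslant1$ let $h=2^{-k}$, and take a partition $\{Q_i\}$ at scale $2h$ with centres $z_i$. We omit the index $k$ on these objects. Put
\[
\phi_i(x)=h^\varepsilon(1-|x-z_i|/h)_+,\qquad w_i(y)=(h+|z_i-z_l|)^{\alpha-d-\varepsilon}\quad\text{for }y\in Q_l .
\]
The measure has no atoms. By induction on $k$ we can therefore choose Borel functions $s_i$ with values $\pm1$ that are independent and symmetric on each atom of positive measure of $\mathcal G_k$. Here $\mathcal G_k$ is the finite algebra generated by the partitions of index at most $k$ and the signs of index less than $k$. Define
\[
\Phi^{(k)}(x,y)=\sum_i\phi_i(x)w_i(y)s_i(y).
\]
At each $x$ at most one term is non-zero, so
\begin{equation}\label{b1}
|\Phi^{(k)}(x,y)|\leqslant Ch^\varepsilon(h+|x-y|)^{\alpha-d-\varepsilon}.
\end{equation}
This gives \eqref{size}, and also \eqref{rank} for $r>h$ with $\mathcal P=\{0\}$. For $r\leqslant h$, take as $\mathcal P$ the span of the boundedly many $\phi_i$ that do not vanish on the ball. Moreover, if $|x-y|\geqslant2|x-z|$, then
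\begin{equation}\label{b2}
|\Phi^{(k)}(x,y)-\Phi^{(k)}(z,y)|\leqslant Ch^\varepsilon\min\{1,|x-z|/h\}\,|x-y|^{\alpha-d-\varepsilon},
\end{equation}
which gives \eqref{holder} when $\varepsilon\leqslant1$.

Given $N$, take the least $k$ for which there are at least $2N$ centres, so that $h\approx N^{-1/d}$. Given a rule $\nu$, let $\mathcal I$ be the set of those $i$ for which $B(z_i,h)$ contains no node. It has at least $ch^{-d}$ elements, and $|\int\phi_i\,d(\nu-\mu)|\geqslant ch^{d+\varepsilon}$ for $i\in\mathcal I$. Put $F_k=(\Phi^{(k)})^*(\nu-\mu)$ and $S=\sum_{i\in\mathcal I}w_i^2$. By \eqref{J}, $\sup S\leqslant Ch^{-d}J(h)$ and $\int S\geqslant ch^{-d}J(h)$. Khintchine's inequality on each $Q_l$ now yields
\[
\|F_k\|_q\geqslant\|F_k\|_1\geqslant ch^{d+\varepsilon}\int S^{1/2}\geqslant ch^{d+\varepsilon}\frac{\int S}{(\sup S)^{1/2}}\geqslant ch^{d/2+\varepsilon}J(h)^{1/2}\approx\tau_N .
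\]

Finally, let $\Phi=\sum_ka_k\Phi^{(k)}$ off the diagonal, with $a_k=1$ if $\varepsilon<1$ and $a_k=k^{-2}$ if $\varepsilon=1$. Summation of \eqref{b1} and \eqref{b2} gives \eqref{size} and \eqref{holder}. The $F_k$ are martingale differences for the algebras $\mathcal G_{k+1}$. Hence $a_k\|F_k\|_1\leqslant2\|\Phi^*(\nu-\mu)\|_1$ for every $k$.
\end{proof}

\section{Quadrature rules with prescribed weights}\label{s4}

\begin{definition}
Let $\V$ be a vector space of continuous real functions that contains the constants. It is \emph{resolved at scale $h\leqslant1$}, with constant $\Lambda$, if there are a partition $\{Q\}$ at scale $h$ and a subdivision of each $Q$ into at most $\Lambda$ non-empty Borel sets $Y_i$ such that, for all $f\in\V$,
\begin{equation}\label{resolved}
\sum_Q|Q|\sup_{B(c_Q,9h)}|f|\leqslant\Lambda\|f\|_1,\qquad\sum_i|Y_i|\osc_{Y_i}f\leqslant\tfrac14\|f\|_1 .
\end{equation}
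\end{definition}

For such a space we fix points $z_i\in Y_i$ and put $v_i=|Y_i|$. The first lemma is the argument of \cite{MNW}.

\begin{lemma}\label{HB}
Let $E$ be a linear functional on $\V$ with $|E(f)|\leqslant\frac14\|f\|_1$. There are weights $0\leqslant w_i\leqslant2v_i$ such that $\sum w_if(z_i)=\int f+E(f)$ for all $f\in\V$.
\end{lemma}

\begin{proof}
By \eqref{resolved}, $\sum v_i|f(z_i)|\geqslant\frac34\|f\|_1$, and
\[
\Big|\int f+E(f)-\sum v_if(z_i)\Big|\leqslant\tfrac12\|f\|_1\leqslant\sum v_i|f(z_i)| .
\]
By the Hahn--Banach theorem, the functional on the left is $\sum b_iv_if(z_i)$ for some $|b_i|\leqslant1$. Take $w_i=(1+b_i)v_i$.
\end{proof}

\begin{lemma}\label{tour}
Assume {\rm(C)}. Let $h\leqslant1$, and let $Z$ be a finite set with at most $k$ points in each ball of radius $h$. There is a path $\gamma:[0,n]\to\M$ that visits every point of $Z$ at an integer time, such that the arcs $\gamma_l=\gamma([l-1,l])$ have diameter at most $8h$, and each ball of radius $h$ meets $\gamma_l$ for at most $C_k$ values of $l$.
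\end{lemma}

\begin{proof}
Let $U(x)\subset B(x,h)$ be the sets given by (C), and choose a maximal disjoint family $\{U(y_i)\}$. By (C) and \eqref{doubling} it is finite, and a ball of radius $h$ contains boundedly many $y_i$. Each $U(x)$ meets some $U(y_i)$, so each $x$ is joined to some $y_i$ by a path in $B(x,3h)$.

Form a graph on $Z\cup\{y_i\}$, in which two vertices are adjacent if they are joined by a path of diameter at most $8h$. This graph is connected. Indeed, cut a path between two vertices into pieces of diameter at most $h$, and join each division point to some $y_i$ as above. Consecutive vertices so obtained are joined inside a ball of radius $4h$.

Take a spanning tree, and let $\gamma$ traverse each of its edges twice, along the corresponding paths. An edge that meets $B(x,h)$ has both ends in $B(x,9h)$. This ball contains at most $C_k$ vertices, and they span fewer than $C_k$ edges of the tree.
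\end{proof}

\begin{theorem}\label{exact}
Assume {\rm(C)}, and let $\V$ be resolved at scale $h$ with constant $\Lambda$. There is $c>0$, depending only on $\Lambda$ and on the constants in \eqref{doubling} and {\rm(C)}, with the following property. If $\omega_1,\dots,\omega_N$ are positive, have sum one, and satisfy $\max\omega_j\leqslant c\inf_x|B(x,h)|$, then there are nodes with $\sum\omega_jf(x_j)=\int f$ for all $f\in\V$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{tour} to the points $z_i$, and number them so that $z_i=\gamma(l_i)$ with integers $l_1<l_2<\cdots$. An arc that meets $Q$ lies in $B(c_Q,9h)$. So, by \eqref{resolved} and for $c$ small enough,
\begin{equation}\label{var}
(\max_j\omega_j)\sum_l\osc_{\gamma_l}f\leqslant C(\max_j\omega_j)\sum_Q\sup_{B(c_Q,9h)}|f|\leqslant\tfrac14\|f\|_1,\qquad f\in\V .
\end{equation}

Let $W$ be the non-empty compact convex set of vectors $w$ with $0\leqslant w_i\leqslant2v_i$ and $\sum w_i=1$. For $w\in W$, let $\ell_w$ be the non-decreasing step function on $(0,1)$ that takes the value $l_i$ on an interval of length $w_i$. Divide $(0,1)$ into consecutive intervals $I_j$ of length $\omega_j$, and define
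\[
t_j(w)=\frac1{\omega_j}\int_{I_j}\ell_w(s)\,ds,\qquad x_j(w)=\gamma(t_j(w)).
\]
These nodes depend continuously on $w$. Put
\[
E_w(f)=\sum_iw_if(z_i)-\sum_j\omega_jf(x_j(w))=\sum_j\int_{I_j}\big(f(\gamma(\ell_w(s)))-f(\gamma(t_j(w)))\big)\,ds .
\]
Let $T_j$ be the convex hull of $\ell_w(I_j)$. It contains $t_j(w)$ and has integer endpoints. Since $\ell_w$ is monotone, the $T_j$ have disjoint interiors. Hence \eqref{var} gives
\[
|E_w(f)|\leqslant\sum_j\omega_j\osc_{T_j}(f\circ\gamma)\leqslant\tfrac14\|f\|_1,\qquad f\in\V .
\]
Now consider the sets
\[
\Psi(w)=\Big\{w'\in W:\ \sum_iw_i'f(z_i)=\int f+E_w(f)\ \text{ for all }f\in\V\Big\}.
\]
They are non-empty, by Lemma \ref{HB} and because $E_w(1)=0$. They are convex, and $\Psi$ has closed graph. By Kakutani's fixed point theorem there is $w\in\Psi(w)$. This relation says exactly that $\sum\omega_jf(x_j(w))=\int f$ on $\V$.
\end{proof}

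\section{Localized kernels and spaces of eigenfunctions}\label{s5}

The second inequality in \eqref{resolved} is usually derived from gradient or H\"older estimates. We derive it from a size estimate alone. The sets $Y_i$ are chosen by compactness, and they need not have small diameter.

\begin{lemma}\label{cube}
Let $h\leqslant1$, and let $K$ be an integral operator with a real Borel kernel such that $|K(x,y)|\leqslant C\rho_h(x,y)$. Let $\V$ be a space of continuous functions containing the constants. Suppose that each $f\in\V$ equals $K^3u$ everywhere, for some $u$ with $\|u\|_1\leqslant C\|f\|_1$. Then $\V$ is resolved at scale $h$, with a constant independent of $h$.
\end{lemma}

\begin{proof}
Fix a partition at scale $h$. By \eqref{tail}, $K$ is bounded on $L^1$, and then \eqref{sumtail} gives the first inequality in \eqref{resolved}. Let $R\geqslant1$, and let $K_R$ be the kernel restricted to $|x-y|\leqslant Rh$. With $g=Ku$ we have
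\[
f-K_R^2g=(K-K_R)Kg+K_R(K-K_R)g ,
\]
and so, by \eqref{tail} and \eqref{sumtail},
\begin{equation}\label{trunc}
\sum_Q|Q|\sup_Q|f-K_R^2g|\leqslant CR^{-\eta}\|u\|_1 .
\end{equation}

Fix $Q$, and put $B_Q=B(c_Q,(2R+1)h)$ and $\mathcal H=L^2(B_Q,dx/|Q|)$. The measure of $B_Q$ is at most $C_R|Q|$, and $|K_R|\leqslant C_R/|Q|$ on $B_Q\times B_Q$. Thus $K_R$ defines an operator $T$ on $\mathcal H$ with Hilbert--Schmidt norm at most $C_R$. For $x\in Q$,
\[
K_R^2g(x)=\langle T^*\psi_x,g\rangle_{\mathcal H},\qquad\text{where }\psi_x=|Q|K_R(x,\cdot),\quad\|\psi_x\|_{\mathcal H}\leqslant C_R .
\]
The $n$-th singular value of $T$ is at most $C_Rn^{-1/2}$. Hence the vectors $T^*\psi_x$ lie within $C_R^2n^{-1/2}$ of a ball of radius $C_R^2$ in a subspace of dimension $n$. Given $\delta>0$, we can therefore divide $Q$ into Borel sets $Y_i$, in a number bounded in terms of $R$ and $\delta$, on each of which $T^*\psi_x$ varies by at most $\delta$. This subdivision does not depend on $f$, and
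\[
\osc_{Y_i}K_R^2g\leqslant\delta\|g\|_{\mathcal H}\leqslant C_R\,\delta\sup_{B_Q}|Ku| .
\]
By \eqref{sumtail} and \eqref{trunc}, $\sum_i|Y_i|\osc_{Y_i}f\leqslant(CR^{-\eta}+C_R\delta)\|u\|_1$. Choose first $R$ and then $\delta$.
\end{proof}

From now on \eqref{H} is assumed. Multiplier estimates like the next one are well known under Gaussian bounds \cite{DOS}. We include a proof, since only a slow polynomial decay is available here. The method, through the growth of $e^{isA}$, goes back to Dixmier \cite{Dix}.

\begin{lemma}\label{mult}
There is an integer $M$ such that, for $h\leqslant1$, $A=P_{h^\beta}$ and real $\theta\in C_c^\infty(-1,2)$, the operator $\theta(A)A$ has norm at most $C\|\theta\|_{C^M}$ on $L^1$ and on $L^\infty$.
\end{lemma}

\begin{proof}
By Fourier inversion and duality, it is enough to show that
\begin{equation}\label{growth}
\|e^{isA}Ag\|_1\leqslant C(1+|s|)^{d(1+1/\eta)}\|g\|_1,\qquad s\in\mathbb R .
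\end{equation}
Put $b=(1+|s|)^{1/\eta}$, $n=\lceil8(1+|s|)\rceil$ and $R=nb$. Take a partition at scale $Rh$, and define
\[
\|g\|_*=\sum_Q|Q|^{1/2}\|g\|_{L^2(Q)}\geqslant\|g\|_1 .
\]
Since $\rho_h\leqslant CR^d\rho_{Rh}$, estimate \eqref{sumtail} gives $\|Ag\|_*\leqslant CR^d\|g\|_1$. It remains to bound $e^{isA}$ uniformly in the norm $\|\cdot\|_*$. In this norm an operator $T$ satisfies
\[
\|T\|_*\leqslant\sup_Q\sum_{Q'}(|Q'|/|Q|)^{1/2}\|\chi_{Q'}T\chi_Q\|_{2\to2}.
\]
For $l\geqslant1$, at most $Cl^d$ sets $Q'$ are within distance $lRh$ of $Q$, and they have $|Q'|\leqslant Cl^d|Q|$.

Write $A=A_0+A_1$, where the kernel of $A_0$ is restricted to $|x-y|\leqslant bh$. By Schur's test, $A_0$ is a self-adjoint contraction of $L^2$. If $\dist(Q,Q')>lRh$ with $l\geqslant1$, then $\chi_{Q'}A_0^j\chi_Q=0$ for $j\leqslant ln$. For $|s'|\leqslant|s|$ it follows that
\[
\|\chi_{Q'}e^{is'A_0}\chi_Q\|_{2\to2}\leqslant\sum_{j>ln}|s|^j/j!\leqslant2^{-l}.
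\]
Hence $\|e^{is'A_0}\|_*\leqslant C$.

Schur's test and \eqref{tail} give $\|A_1\|_{2\to2}\leqslant Cb^{-\eta}$, and we use this when $\dist(Q,Q')\leqslant Rh$. For the other $Q'$,
\[
(|Q'|/|Q|)^{1/2}\|\chi_{Q'}A_1\chi_Q\|_{2\to2}\leqslant|Q'|\sup_{Q'\times Q}p_{h^\beta}\leqslant C\int_{Q'}\rho_h(x,c_Q)\,dx ,
\]
and these terms have sum at most $CR^{-\eta}$. Thus $\|A_1\|_*\leqslant C/(1+|s|)$. Duhamel's formula and Gronwall's inequality now give $\|e^{isA}\|_*\leqslant C\exp(C|s|\,\|A_1\|_*)\leqslant C$, which proves \eqref{growth}.
\end{proof}

\begin{corollary}\label{Pi}
For $\lambda\geqslant1$, the space $\Pi_\lambda$ is resolved at scale $1/\lambda$, with a constant independent of $\lambda$.
\end{corollary}

\begin{proof}
The operator $A=P_{\lambda^{-\beta}}$ has a continuous kernel. Hence $L$ has discrete spectrum and continuous eigenfunctions, among which are the constants. On $\Pi_\lambda$ the spectrum of $A$ lies in $[1/e,1]$. Fix $\theta$ with $\theta(z)=z^{-4}$ on this interval. For $f\in\Pi_\lambda$, the function $u=\theta(A)Af$ satisfies $f=A^3u$, and $\|u\|_1\leqslant C\|f\|_1$ by Lemma \ref{mult}. Apply Lemma \ref{cube}.
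\end{proof}

\section{Numerical integration in Bessel potential spaces}\label{s6}

Let $\lambda\geqslant1$, $h=1/\lambda$ and $t=h^\beta$. For a finite signed measure $\sigma$, write $P_s\sigma(y)=\int p_s(x,y)\,d\sigma(x)$ and
\[
\Nn_r(\sigma)=\sup_x\frac{|\sigma|(B(x,r))}{|B(x,r)|}.
\]
By \eqref{doubling} and \eqref{sumtail}, for $r\leqslant1$ and $R\geqslant r$,
\begin{equation}\label{carleson}
\|P_{r^\beta}\sigma\|_\infty\leqslant C\Nn_r(\sigma),\qquad\Nn_r(\sigma)\leqslant C(R/r)^d\Nn_R(\sigma),\qquad|\sigma|(\M)\leqslant C\Nn_r(\sigma).
\end{equation}
Also $\|p_s(x,\cdot)\|_q\leqslant C\min\{s,1\}^{-d/(\beta p)}$. Thus $\sup_x\|\Phi_\alpha(x,\cdot)\|_q<+\infty$ for $\alpha>d/p$, and \eqref{dual} applies.

\begin{lemma}\label{decay}
If $\sigma$ annihilates $\Pi_\lambda$, then for $s\geqslant t$ and $\alpha>d/p$,
\[
\|P_s\sigma\|_\infty\leqslant Ce^{-cs/t}\Nn_h(\sigma),\qquad\|\Phi_\alpha^*\sigma\|_q\leqslant C\lambda^{-\alpha}\Nn_h(\sigma).
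\]
\end{lemma}

\begin{proof}
The function $P_t\sigma$ is orthogonal to $\Pi_\lambda$, and on this orthogonal complement $A=P_t$ has spectrum in $[0,1/e]$. Fix $\zeta\in C_c^\infty(-1/2,1/2)$ equal to one on $[0,1/e]$, and put $\theta_n(z)=z^{n-2}\zeta(z)$ for $n\geqslant2$. Then $P_{nt}\sigma=\theta_n(A)AP_t\sigma$ and $\|\theta_n\|_{C^M}\leqslant Cn^M2^{-n}$. The first estimate follows from Lemma \ref{mult} and \eqref{carleson}, since the semigroup contracts $L^\infty$.

For $s\leqslant t$, \eqref{carleson} gives
\[
\|P_s\sigma\|_q\leqslant\|P_s\sigma\|_1^{1/q}\|P_s\sigma\|_\infty^{1/p}\leqslant C(t/s)^{d/(\beta p)}\Nn_h(\sigma).
\]
Integration of the two bounds against $s^{\alpha/\beta-1}ds$ gives the second estimate.
\end{proof}

\begin{lemma}\label{regular}
A rule $\nu$ with positive weights that is exact on $\Pi_\lambda$ satisfies $\Nn_h(\nu)\leqslant C$.
\end{lemma}

\begin{proof}
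Let $r\leqslant1$. By \eqref{tail} there is a constant $\kappa$ such that $p_{r^\beta}(y,\cdot)$ has at least half of its mass in $B(y,\kappa r)$. Integrating $P_{r^\beta}\nu$ over $B(x,(\kappa+1)r)$, we obtain
\begin{equation}\label{reverse}
\Nn_r(\nu)\leqslant C\|P_{r^\beta}\nu\|_\infty .
\end{equation}
This also holds for $r>1$, since then $\Nn_r(\nu)=1$. Apply Lemma \ref{decay} to $\nu-\mu$. For $R\geqslant1$ it gives
\[
\Nn_h(\nu)\leqslant CR^d\Nn_{Rh}(\nu)\leqslant CR^d\big(1+e^{-cR^\beta}(\Nn_h(\nu)+1)\big).
\]
Since $\Nn_h(\nu)$ is finite, a large fixed $R$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IV}]
Part (i) follows from Theorem \ref{exact} and Corollary \ref{Pi}.

For (ii), Lemmas \ref{decay} and \ref{regular} provide a constant $R$ such that, with $r=Rh$, we have $1/2\leqslant P_{r^\beta}\nu\leqslant3/2$ everywhere. If $r>1$, then $m(\lambda)\geqslant c$ and there is nothing to prove. Otherwise $\Nn_r(\nu)\leqslant C$ by \eqref{reverse}. Fix $x$. By \eqref{sumtail}, the nodes outside $B(x,\kappa r)$ contribute at most $C\kappa^{-\eta}$ to $P_{r^\beta}\nu(x)$. So, for a large fixed $\kappa$, this ball contains a node $x_j$. By Lemma \ref{regular},
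\[
\omega_j\leqslant C|B(x_j,h)|\leqslant C|B(x,h)| .
\]
Take the infimum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
In the upper bounds we may assume that $N$ is large.

\emph{Case} (ii). By \eqref{doubling}, $m(\lambda)\geqslant c\lambda^{-d}$. Theorem \ref{IV} therefore gives a rule with the prescribed weights that is exact on $\Pi_\lambda$, with $\lambda\approx N^{1/d}$. Apply Lemmas \ref{regular} and \ref{decay}.

\emph{Case} (i). Let $\kappa$ be a small constant, put $\lambda_k=(\kappa2^{-k}N)^{1/d}$, and let $n$ be the last index with $\lambda_n\geqslant1$. We construct non-negative measures $\nu_k$ and $\sigma_k$, $1\leqslant k\leqslant n$, starting from $\sigma_0=0$. The masses of $\nu_k$ will be multiples of $1/N$. The measure $\sigma_k$ will have mass at most $C/N$ in each ball of radius $1/\lambda_k$, with $C$ independent of $k$ and $\kappa$.

Suppose that $\sigma_{k-1}$ is given. By Corollary \ref{Pi} and \eqref{resolved}, for $f\in\Pi_{\lambda_k}$,
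\[
\Big|2^k\int f\,d\sigma_{k-1}\Big|\leqslant C2^kN^{-1}\lambda_k^d\|f\|_1=C\kappa\|f\|_1\leqslant\tfrac14\|f\|_1 .
\]
Apply Lemma \ref{HB} to $\Pi_{\lambda_k}$ and this functional, and multiply the weights by $2^{-k}$. We obtain weights $0\leqslant w_i\leqslant2^{1-k}v_i$ such that
\[
e_k=\sum_iw_i\delta_{z_i}-2^{-k}\mu-\sigma_{k-1}
\]
annihilates $\Pi_{\lambda_k}$. Round each $w_i$ down to a multiple of $1/N$. Call $\nu_k$ the resulting measure and $\sigma_k$ the remainder. Each ball of radius $1/\lambda_k$ contains boundedly many $z_i$, so $\sigma_k$ has the required property.

We have $\Nn_{1/\lambda_k}(e_k)\leqslant C2^{-k}$, and so by Lemma \ref{decay},
\[
\|\Phi_\alpha^*e_k\|_q\leqslant C2^{-k}\lambda_k^{-\alpha}\leqslant C2^{-k(1-\alpha/d)}N^{-\alpha/d}.
\]
These bounds are summable because $\alpha<d$. Moreover,
\[
\sum_{k=1}^n\nu_k-\mu=\sum_{k=1}^ne_k-(2^{-n}\mu+\sigma_n).
\]
Each $e_k$ has total mass zero, and the non-negative measure in parentheses has mass at most $C/N$. Hence $\sum\nu_k$ consists of between $N-C$ and $N$ nodes of weight $1/N$. Place the missing nodes anywhere. They and the measure in parentheses contribute $O(1/N)$ to the error.

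\emph{The lower bound.} Let $a=\alpha/\beta$ and $F=\Phi_\alpha^*(\nu-\mu)$. It is enough to bound $\|F\|_1$ from below. Since $\int F=\nu(\M)-1$, we may assume that $\nu(\M)\leqslant2$. For $0<s\leqslant1$ put $G=(I+sL)^{-a}P_s(\nu-\mu)$. By the spectral theorem,
\[
G=s^{-a}\big(I-(1-s)(I+sL)^{-1}\big)^aP_sF .
\]
The resolvent $(I+sL)^{-1}$ contracts $L^1$, and the binomial series of $(1-z)^a$ converges absolutely for $|z|\leqslant1$. Hence $\|G\|_1\leqslant Cs^{-a}\|F\|_1$. On the other hand,
\[
G=\frac1{\Gamma(a)}\int_0^{+\infty}u^{a-1}e^{-u}P_{s(1+u)}\nu\,du-1 .
\]
By Ahlfors regularity there is $\delta\approx N^{-1/d}$, $\delta\leqslant1$, such that the complement $\Omega$ of $\bigcup_jB(x_j,\delta)$ has measure at least $1/2$. By \eqref{tail}, $\int_\Omega P_{s'}\nu\leqslant C(s'^{1/\beta}/\delta)^\eta$ for $s'\leqslant1$, and for $s'>1$ this bound is trivial. Taking $s=(c\delta)^\beta$ with $c$ small, we find $\int_\Omega G\leqslant-1/4$. Therefore $\|F\|_1\geqslant cs^a\approx N^{-\alpha/d}$.
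\end{proof}

For diffusions, the connectivity hypothesis is exactly what is needed.

\begin{proposition}\label{diffusion}
Assume \eqref{H}, and suppose that $p_t$ is the transition density of a strong Markov process $X_t$ with continuous paths from every starting point. If $\M$ is connected, then {\rm(C)} holds. If $\M$ is not connected, then the error $O(N^{-\alpha/d})$ cannot be attained with equal weights for all $N$ when $\alpha>d$.
\end{proposition}

\begin{proof}
Path components of open sets are analytic, and hence measurable. If $U$ is a path component of $\M$, then $\chi_U=P_t\chi_U$ is continuous. Thus a connected $\M$ is path connected.

Let $T$ be the exit time from $B(x,r)$. By the strong Markov property and \eqref{tail},
\[
\mathbb P_x(T\leqslant t)\leqslant2\sup_{y\in\M,\ s\leqslant t}\mathbb P_y(|X_s-y|\geqslant r/2)\leqslant C(t^{1/\beta}/r)^\eta ,
\]
and this is at most $1/2$ for $t=(cr)^\beta$. So, with probability at least $1/2$, the point $X_t$ lies in the path component of $x$ in $B(x,r)$. Since $p_t(x,\cdot)\leqslant C/|B(x,r)|$, this component has measure at least $c|B(x,r)|$.

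Finally, let $E$ be a proper non-empty open and closed set. Then $0<|E|<1$, and $\chi_E$ is its own Bessel potential. Every rule with equal weights has error at least $\dist(N|E|,\mathbb Z)/N$. This exceeds $c/N$ for one of any two consecutive values of $N$.
\end{proof}

\begin{example}
On a doubling space, an upper bound of the form
\[
p_t(x,y)\leqslant\frac C{|B(x,t^{1/\beta})|}\exp\Big(-c\big(|x-y|^\beta/t\big)^{1/(\beta-1)}\Big),\qquad\beta\geqslant2,
\]
implies \eqref{H}. With $\beta=2$, such a bound holds for the continuous heat kernel of a compact connected strongly local Dirichlet space that is doubling and satisfies a Poincar\'e inequality in its intrinsic metric \cite{Stu}. This covers compact connected Riemannian manifolds, with Neumann conditions if there is a boundary, as well as sub-Riemannian manifolds and $\mathrm{RCD}$ spaces of finite dimension. It also covers the Legendre operator on $[-1,1]$ with the distance $|\arccos x-\arccos y|$, see \cite{CKP}. There $m(\lambda)\approx\lambda^{-2}$, and Theorem \ref{IV} recovers Bernstein's order $n^2$ for equal weight quadrature of degree $n$.

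The bound also holds on the Sierpi\'nski gasket, with $d=\log3/\log2$ and $\beta=\log5/\log2$, see \cite{Bar}. Hence the gasket carries designs for $\Pi_\lambda$ of every size $N\geqslant C\lambda^d$, and equal weight rules of optimal order in all its Bessel potential spaces with $\alpha>d/p$.
\end{example}

\begin{example}
On a compact Ahlfors regular subset of Euclidean space, the stable-like processes of Chen and Kumagai \cite{CK} have continuous densities with
\[
p_t(x,y)\approx\min\{t^{-d/\beta},\ t|x-y|^{-d-\beta}\},\qquad0<t\leqslant1,\quad0<\beta<2 .
\]
This is \eqref{H} with $\eta=\beta$. By Assouad's theorem \cite{Ass}, any compact Ahlfors regular space with the distance $|x-y|^\vartheta$, $0<\vartheta<1$, is bi-Lipschitz equivalent to such a subset. Therefore every compact Ahlfors regular space carries a semigroup satisfying \eqref{H}. Part (i) of Theorem \ref{III} applies to all of them. Part (ii) and Theorem \ref{IV} apply to those that satisfy (C), and in particular to all the geodesic ones.
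\end{example}

\begin{thebibliography}{99}

\bibitem{Ass} P. Assouad, \emph{Plongements lipschitziens dans $\mathbb R^n$}, Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem{Bar} M. T. Barlow, \emph{Diffusions on fractals}, Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem{BF} J. Beck, T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.

\bibitem{BRV} A. Bondarenko, D. Radchenko, M. Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. 178 (2013), 443--452.

\bibitem{BCCGT} L. Brandolini, W. W. L. Chen, L. Colzani, G. Gigante, G. Travaglini, \emph{Discrepancy and numerical integration on metric measure spaces}, arXiv:1308.6775.

\bibitem{BCCGST} L. Brandolini, C. Choirat, L. Colzani, G. Gigante, R. Seri, G. Travaglini, \emph{Quadrature rules and distribution of points on manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13 (2014), 889--923.

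\bibitem{BSSW} J. S. Brauchart, E. B. Saff, I. H. Sloan, R. S. Womersley, \emph{QMC designs: optimal order quasi Monte Carlo integration schemes on the sphere}, Math. Comp. 83 (2014), 2821--2851.

\bibitem{Cha} G. Chauvet, \emph{Stratified balanced sampling}, Survey Methodology 35 (2009), 115--119.

\bibitem{CK} Z.-Q. Chen, T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003), 27--62.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian, P. Petrushev, \emph{Heat kernel generated frames in the setting of Dirichlet spaces}, J. Fourier Anal. Appl. 18 (2012), 995--1066.

\bibitem{DF} F. Dai, H. Feng, \emph{Chebyshev-type cubature formulas for doubling weights on spheres, balls and simplexes}, arXiv:1705.04864.

\bibitem{DT} J.-C. Deville, Y. Till\'e, \emph{Efficient balanced sampling: the cube method}, Biometrika 91 (2004), 893--912.

\bibitem{Dix} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. IH\'ES 6 (1960), 13--25.

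\bibitem{DOS} X. T. Duong, E. M. Ouhabaz, A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002), 443--485.

\bibitem{EEGGP} M. Ehler, U. Etayo, B. Gariboldi, G. Gigante, T. Peter, \emph{Asymptotically optimal cubature formulas on manifolds for prefixed weights}, J. Approx. Theory 271 (2021), 105632.

\bibitem{FM} F. Filbir, H. N. Mhaskar, \emph{A quadrature formula for diffusion polynomials corresponding to a generalized heat kernel}, J. Fourier Anal. Appl. 16 (2010), 629--657.

\bibitem{GG} B. Gariboldi, G. Gigante, \emph{Optimal asymptotic bounds for designs on manifolds}, Anal. PDE 14 (2021), 1701--1724.

\bibitem{Kane} D. M. Kane, \emph{Small designs for path-connected spaces and path-connected homogeneous spaces}, Trans. Amer. Math. Soc. 367 (2015), 6387--6414.

\bibitem{MNW} H. N. Mhaskar, F. J. Narcowich, J. D. Ward, \emph{Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature}, Math. Comp. 70 (2001), 1113--1130.

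\bibitem{NSU} S. Neumayer, M. Sch\"afer, T. Ullrich, \emph{Random nodes with positive weights: Richter--Tchakaloff rules and optimal positive quadrature}, arXiv:2610.32699.

\bibitem{Stu} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996), 273--297.

\end{thebibliography}

\end{document}
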